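\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Canonical complements for singular geometries]{Canonical complements and geodesic equations for singular sub-Riemannian geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, once an upper bound for the step is fixed, every sub-Riemannian metric has a canonical smooth Riemannian extension, determined at each point by a finite jet. Thus there is a canonical complement to the distribution, a canonical connection on the tangent bundle, and a canonical form of the non-holonomic equations for the normal extremals. The distribution need not be equiregular, and no condition is placed on its symbol.

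The dependence on the bound cannot be removed: already in dimension three, no local rule gives a continuous complement, or a continuous volume, for all steps at once. Nevertheless, each individual sub-Riemannian manifold has an extension preserved by all of its local isometries.
\end{abstract}

\maketitle

\section{Introduction}

A control problem which is linear in the controls and has quadratic cost is described geometrically by a distribution $\cD\subset TM$ with a metric on it. The data say nothing about directions transverse to $\cD$. Many computations, on the other hand, need a complement $\cD^\perp$, a volume, or a connection, and so one would like the problem itself to supply these.

Throughout, manifolds and tensors are smooth unless we say otherwise, and distributions are bracket generating and of constant rank. We call a construction \emph{canonical}, or \emph{natural}, if it is given by one rule which commutes with all isometries between open subsets. As with normalizations of Cartan connections, this does not mean that only one such rule exists.

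Gover and Slov\'ak \cite{GS} write the equations of the normal extremals in terms of a connection attached to a Riemannian extension of the metric. They also single out a canonical extension when $\cD$ has step two and a certain map built from the Levi form is injective. Their condition holds for contact distributions and for free distributions of rank other than three, and it fails if the Levi form is degenerate. Hladky \cite{H2} obtains a canonical complement for equiregular distributions of any step, again under a nondegeneracy condition. For constant symbol there is Morimoto's Cartan connection \cite{Mo}, which Grong \cite{Gr} expresses as a grading and a linear connection. Varying symbols of corank one have recently been treated with Lie groupoids in \cite{BCM}.

All of these constructions start from the graded bundle of the flag $\cD\subset\cD+[\cD,\cD]\subset\cdots$, so they are unavailable at \emph{singular} points, where the ranks in the flag jump. The same is true of Popp's volume, which blows up there, cf.\ \cite{GJ}. Likewise, Capogna and Le Donne \cite{CL} prove smoothness of isometries on the equiregular set, and they find invariant extensions for compact isometry groups of equiregular manifolds.

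Our aim is to dispense with all of these hypotheses. In place of the symbol we use the linearized geodesic flow, that is the Jacobi curves of \cite{AZ,ABR}. These are known to give canonical connections over suitable open subsets of $T^*M$, see \cite{BR}, whereas we need objects on $M$. The useful feature for us is that a change of coordinates acts on the Jacobi curves at a point only through its $2$-jet, see Section~\ref{s2}. In Section~\ref{s3} we prove a compactness theorem for isometries which is uniform near singular points. It rests on Agrachev's theorem on smooth points \cite{Ag} and on a rescaling in the manner of Nagel, Stein and Wainger \cite{NSW}. This allows us to average, as one does for proper group actions \cite{Pa}.

The results are the following. The main one is Theorem~\ref{main}, which gives a canonical smooth extension, of finite order, for all geometries of dimension $n$ and step at most $r$. By Corollary~\ref{equations}, the connection and the geodesic equations of \cite{GS} are then canonical for all these geometries. Theorem~\ref{nogo} shows that no rule can be independent of $r$, even if we ask only for a continuous result. Corollary~\ref{invariant} needs no bound on the step. It says that every sub-Riemannian manifold has an extension preserved by all its local metric isometries. The rule of Theorem~\ref{main} involves integration, and we do not determine its least possible order. For equiregular geometries, Theorem~\ref{equiregular} gives an alternative which uses only linear algebra, and still needs neither nondegeneracy nor constant symbol.

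\section{Sub-Riemannian structures and their geodesic flow}\label{s2}

\begin{definition}
A \emph{sub-Riemannian geometry} on an $n$-manifold $M$ is a positive semidefinite section $h$ of $S^2TM$, of constant rank $k$, whose image $\cD$ is bracket generating. An \emph{isometry} is a diffeomorphism carrying one such tensor to another. An \emph{extension} of $h$ is a Riemannian metric which restricts on $\cD$ to the metric defined by $h$.
\end{definition}

Locally $h=\sum_{i=1}^kX_i\otimes X_i$ for an orthonormal frame $X$ of $\cD$. For a word $I=(i_1,\dots,i_j)$ we write $|I|=j$ and $X_I=[X_{i_1},[X_{i_2},\dots,X_{i_j}]]$. The \emph{step} is at most $r$ if the $X_I$ with $|I|\le r$ span the tangent space at every point. On a compact manifold, and near any point of any manifold, this holds for some $r$.

We fix $n,k,r$. For $m\ge r$, let $\cJ^m$ be the manifold of $m$-jets at $0\in\R^n$ of geometries of rank $k$ and step at most $r$. It is open in the manifold of jets of maps into the positive semidefinite matrices of rank $k$. A convergent sequence in $\cJ^m$ can be represented by orthonormal frames whose $m$-jets converge.

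The normal extremals are the trajectories of $H(x,p)=\frac12h_x(p,p)$ on $T^*M$. Let $E(x,p)=\exp_x(p)$ be the base point reached at time one. Since $E(x,0)=x$, we can make the following definition for small $p\in T_x^*M$. Let $\Gamma$ be the value at $x$ of a torsion-free connection, and let $S^\Gamma(p):T^*_xM\to T_xM$ send $\xi$ to the unique vector whose $\Gamma$-horizontal lift at $p$ has the same image under $dE$ as the vertical vector $\xi$. In coordinates centred at $x$,
$$
S^\Gamma(p)=\bigl(P(p)+B(p)\Gamma(p)\bigr)^{-1}B(p),
$$
where $P=\partial_xE(0,\cdot)$, $B=\partial_pE(0,\cdot)$ and $\Gamma(p)_{ab}=\Gamma^c_{ab}p_c$. We write $S$ for the case $\Gamma=0$. We have $S^\Gamma(0)=h_x$. The expansion $E=\sum_j\vec H^jx/j!$ shows that the $j$-jet of $S^\Gamma$ at $p=0$ is a polynomial in $\Gamma$ and in the $j$-jet of $h$.

A change of connection by $C\in T_xM\otimes S^2T^*_xM$ gives
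\begin{equation}\label{change}
S^{\Gamma+C}=(1+S^\Gamma C)^{-1}S^\Gamma ,
\end{equation}
where $C$ stands for the matrix $C(p)$, which is linear in $p$. In particular, the order of vanishing of $\det S^\Gamma$ at $p=0$ is that of $\det B$. It does not depend on $\Gamma$ or on the coordinates, and it is unchanged by a constant rescaling of $h$.

For $A\in\GL(n)$ put $(A^*S')(p)=A^{-1}S'(A^{-T}p)A^{-T}$. If $A$ is the differential of an isometry from $h$ to $h'$ fixing $0$, then \eqref{change} shows that, for some $C$,
\begin{equation}\label{relation}
S-A^*S'=S\,C\,(A^*S').
\end{equation}

\begin{lemma}\label{Cbound}
Let $l\ge2m_0+1$. Let $S_\nu\to S$ and $\tilde S_\nu\to\tilde S$ be convergent sequences of $l$-jets of matrix functions of $p$, where $\det S$ and $\det\tilde S$ vanish to order at most $m_0$. If $S_\nu-\tilde S_\nu=S_\nu C_\nu\tilde S_\nu$ as $l$-jets, then the $C_\nu$ are bounded.
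\end{lemma}

\begin{proof}
Otherwise, dividing by $|C_\nu|$ and passing to a subsequence, we find $C\ne0$ with $SC\tilde S=0$ as an $l$-jet. Multiplying by the adjugate matrices gives $\det S\det\tilde S\cdot C=0$ as an $l$-jet. But this product has order at most $2m_0+1$.
\end{proof}

The next lemma, which is standard in the theory of Jacobi curves, says that $S^\Gamma$ determines $h$ in exponential coordinates.

\begin{lemma}\label{normalcoord}
For small $p$ such that $B(p)$ is invertible,
\begin{equation}\label{hhat}
B(p)^{-1}h(\exp_0p)B(p)^{-T}=-\tfrac d{dt}\big|_{t=1}\bigl(tS^\Gamma(tp)\bigr)^{-1}.
\end{equation}
Wherever $\exp_0p$ is defined, the final covector $\xi$ of the extremal satisfies $B(p)^T\xi=h_0p$.
\end{lemma}

\begin{proof}
By \eqref{change}, $\Gamma$ contributes to $(tS^\Gamma(tp))^{-1}$ only the constant term $\Gamma(p)$, so we may take $\Gamma=0$. Let $\left(\begin{smallmatrix}P_t&B_t\\Q_t&R_t\end{smallmatrix}\right)$ be the differential of the time $t$ flow at $(0,p)$. Then $P_t^{-1}B_t=tS(tp)$. With $a=H_{px}$ we have $\dot P_t=aP_t+hQ_t$ and $\dot B_t=aB_t+hR_t$. The matrix is symplectic, so $P_t^{-1}B_t$ is symmetric and
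$$
\tfrac d{dt}(P_t^{-1}B_t)=P_t^{-1}h\,(R_t-Q_tP_t^{-1}B_t)=P_t^{-1}hP_t^{-T}.
$$
Differentiating the inverse gives \eqref{hhat}. Finally, the time one flow pulls the Liouville form $\vartheta$ back to $\vartheta+dH$. Restricted to $T_0^*M$, this is the last claim.
\end{proof}

We also need a fact about the distance $d$. Suppose that the horizontal curves of length at most $\rho$ issuing from $y$ stay in a compact set. Along a normal extremal the covector solves a linear equation with coefficients bounded in terms of the speed. So $\exp_y$ is defined on the whole convex set $\{h_y(p,p)<\rho^2\}$.

A point $z$ with $d(y,z)<\rho$ is \emph{smooth} for $y$ if there is exactly one minimizer from $y$ to $z$, and this is $t\mapsto\exp_y(tq)$ for a regular point $q$ of $\exp_y$. Such a minimizer is not abnormal, so $q=q(z)$ is unique. Agrachev's theorem \cite[Theorems 1 and *]{Ag} states:
\begin{quote}
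\emph{The set $\Sigma_y$ of smooth points is open and dense in the ball $\{d(y,\cdot)<\rho\}$, and $d^2$ is smooth near $(y,z)$ for $z\in\Sigma_y$.}
\end{quote}
It is stated there for complete manifolds, and we reduce to that case by enlarging the metric outside a compact set. The following is a variant of \cite[Lemma 2]{Ag}.

\begin{lemma}\label{stable}
Let $X^\nu\to X$ in $C^\infty$ be orthonormal frames of geometries $h_\nu,h$ on a domain in $\R^n$, and let $y_\nu\to y$.

{\rm(a)} If $z_\nu\to y$, then $d_\nu(y_\nu,z_\nu)\to0$.

{\rm(b)} Suppose that the horizontal curves of length at most $\rho$ from $y$ and from the $y_\nu$ stay in one compact set, and let $z_\nu\to z\in\Sigma_y$. Then for large $\nu$ the $h_\nu$-minimizers from $y_\nu$ to $z_\nu$ exist and are normal. Any choice of their initial covectors converges to $q(z)$.
\end{lemma}

\begin{proof}
By the usual proof of Chow's theorem \cite[Chapter 3]{ABB}, some composition of flows of the $X_i$, with arbitrarily small total time, returns $y$ to itself and is a submersion as a function of the times. The corresponding compositions for $X^\nu$, started at $y_\nu$, cover a fixed neighbourhood of $y$ for large $\nu$. This gives (a).

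Use the minimizing control from $y$ to $z$ with the frame $X^\nu$, and correct the end point by (a). This shows $\limsup d_\nu(y_\nu,z_\nu)\le d(y,z)<\rho$, so minimizers exist. Their constant speed controls $u^\nu$ have weak limits, and any such limit is the minimizing control from $y$ to $z$. The maximum principle gives multipliers $(p_\nu(t),\eta_\nu)$ with
$$
\dot p_\nu=-\textstyle\sum_iu_i^\nu(\partial_xX_i^\nu)^Tp_\nu,\qquad
\langle p_\nu,X^\nu_i\rangle=\eta_\nu u^\nu_i,\qquad \eta_\nu\ge0,
$$
which we normalize by $|p_\nu(0)|+\eta_\nu=1$. These equations are linear in $u^\nu$, so they pass to the limit along subsequences. The limit curve is not abnormal, hence $\lim\eta_\nu>0$ and $p_\nu(0)/\eta_\nu\to q(z)$.
\end{proof}

In particular $q$ is continuous on $\Sigma_y$, and so it is a local inverse of $\exp_y$.

\section{Nilpotent models and compactness of isometries}\label{s3}

This section is devoted to the following estimate. Its point is that the isometries are only germs, so nothing is assumed about the size of their domains.

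\begin{thm}\label{proper}
There is $m=m(n,k,r)$ with the following property. Let $h_\nu,h'_\nu$ be germs of geometries at $0\in\R^n$ whose $m$-jets lie in a compact subset of $\cJ^m$, and let $\phi_\nu$ be germs of isometries from $h_\nu$ to $h_\nu'$ fixing $0$. Then the $d\phi_\nu(0)$ lie in a compact subset of $\GL(n)$.
\end{thm}

We shall reduce this, by rescaling, to a finite dimensional family of analytic models. Let $\mathfrak f$ be the free Lie algebra on $e_1,\dots,e_k$, and let $\mathfrak f_j$ be the span of the brackets $e_I$ with $|I|\le j$. Let $\mathfrak n$ be the quotient of $\mathfrak f$ by the brackets of length greater than $r$. We identify $\mathfrak n$ with $\mathfrak f_r$ as a vector space.

A \emph{type} is a list of words $I_1,\dots,I_n$ of length at most $r$, with $I_j=(j)$ for $j\le k$. It defines $\iota(t)=\sum t^je_{I_j}$ for $t\in\R^n$. A \emph{model} is a type together with a linear map $\lambda:\mathfrak n\to\R^n$ such that $\lambda\iota=\id$ and $\ker\lambda$ is a subalgebra. The latter condition reads
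$$
\lambda[w-\iota\lambda w,\,w'-\iota\lambda w']=0\quad\text{for all }w,w'\in\mathfrak n .
$$
So the models form a real algebraic set $\Lambda$, a finite disjoint union over the types. Let $\Lambda_0$ be the compact subset on which $|\lambda^j(e_I)|\le1$ for all $j$ and $I$.

Let $G$ be the simply connected group of $\mathfrak n$, and let $G_\lambda=\exp\ker\lambda$. The left invariant fields descend to $G_\lambda\backslash G$. In the local coordinates $t\mapsto G_\lambda\exp\iota(t)$ they are
\begin{equation}\label{model}
X^\lambda_w(t)=\Bigl(\lambda\circ\frac{e^{\ad\iota(t)}-1}{\ad\iota(t)}\circ\iota\Bigr)^{-1}\lambda\bigl(e^{\ad\iota(t)}w\bigr),\qquad w\in\mathfrak n .
\end{equation}
These fields are rational in $(\lambda,t)$, and their Taylor coefficients at $0$ are polynomial in $\lambda$. The fields with $w=e_1,\dots,e_k$ are an orthonormal frame of a geometry $h^\lambda$. There is one ball $U$ about $0$ on which all $h^\lambda$, $\lambda\in\Lambda_0$, are analytic, of rank $k$ and of step at most $r$. We fix $\rho>0$ so that their horizontal curves of length at most $\rho$ from $0$ stay in one compact subset of $U$.

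For a frame $X$ and $0<\delta\le1$, put
$$
\gamma(X,\delta)=\sum_{|I|\le r}\delta^{2|I|}X_I(0)\otimes X_I(0),\qquad c_0=n(k+\dots+k^r).
$$

\begin{lemma}\label{rescale}
Let $l\ge1$ and $\delta_\nu\to0$. Let $X^\nu$ be frames whose jets of order $r(l+1)$ converge to that of a frame of rank $k$ and step at most $r$. Along a subsequence there are coordinates centred at $0$, depending on $\nu$, in which the eigenvalues of $\gamma(X^\nu,\delta_\nu)$ lie in $[1,c_0]$, and the $l$-jets of $\delta_\nu^2\sum X^\nu_i\otimes X_i^\nu$ converge to that of $h^\lambda$ for some $\lambda\in\Lambda_0$.
\end{lemma}

\begin{proof}
We suppress $\nu$. Write $w\mapsto Y_w$ for the homomorphism on $\mathfrak f$ with $e_i\mapsto Y_i=\delta X_i$. Choose a type for which the fields $Z_j=Y_{I_j}$ have the largest $|\det|$ at $0$. We may assume that the type is independent of $\nu$. We use the coordinates $t\mapsto\exp(\sum t^jZ_j)(0)$, and write $\mu(w)\in\R^n$ for the components of $Y_w(0)$ in the basis $Z_j(0)=\partial_j$.

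Let $|I|\le r$. By Cramer's rule, $|\mu^j(e_I)|\le1$ for $j>k$. If $|I|\ge2$, then $Y_I(0)$ and the $Z_j(0)$ with $j>k$ are $O(\delta^2)$ in the original coordinates. The $X_i(0)$ are uniformly independent, so $\mu^j(e_I)=O(\delta)$ for $j\le k$. Thus all $|\mu^j(e_I)|\le1$ for large $\nu$, which gives the bounds on $\gamma$.

If $r<|I|\le r(l+1)$, then $X_I(0)$ is a bounded combination of the $X_J(0)$ with $|J|\le r$, and so $\mu(e_I)=O(\delta)$. Along a subsequence, therefore, $\mu$ converges on $\mathfrak f_{r(l+1)}$ to a map $\lambda$ which factors through $\mathfrak n$. The bracket of two fields vanishing at $0$ vanishes at $0$, so $\mu[w-\iota\mu w,w'-\iota\mu w']=0$ for $w,w'\in\mathfrak f_r$. In the limit we obtain $\lambda\in\Lambda_0$.

It remains to compare the jets. In our coordinates $\sum t^jZ_j$ is the Euler field $\sum t^j\partial_j$. Take its bracket with $W=Y_w$, and denote by a subscript $(a)$ the Taylor term of degree $a$. For $a\ge1$ we get
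$$
aW_{(a)}+\sum_jW^j(0)Z_{j,(a)}=\sum_jt^j[Z_j,W]_{(a-1)}-\sum_j\sum_{b=1}^{a-1}W^j_{(a-b)}Z_{j,(b)} .
$$
For $W=Z_i$ the left side is $(a+1)Z_{i,(a)}$. By induction on $a$, if $w\in\mathfrak f_s$ and $s\ge r$, then $W_{(a)}$ is a universal polynomial in the restriction of $\mu$ to $\mathfrak f_{s+ar}$. The fields \eqref{model} obey the same recursion, with $\lambda$ in place of $\mu$. Hence the $l$-jets of the $Y_i$ converge to those of the $X^\lambda_{e_i}$.
\end{proof}

\begin{lemma}\label{order}
There is $m_0=m_0(n,k,r)\ge r$ such that $\det S^\Gamma$ vanishes to order at most $m_0$ at $p=0$, at every point of every geometry of step at most $r$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda_0$, the map $\exp_0$ is analytic on the convex set $\{h_0(p,p)<\rho^2\}$, and it has regular points by Agrachev's theorem. So $\det S^\lambda$ has finite order, where $S^\lambda$ is the function $S$ of $h^\lambda$. The subsets of $\Lambda$ on which the order exceeds $j$ are algebraic and decrease with $j$, so they stabilize. This gives a bound $m_0$ on $\Lambda_0$, and we may take $m_0\ge r$. For a general geometry, apply Lemma~\ref{rescale} to a constant sequence with $l=m_0$. The order is unchanged by the rescaling, and having order at most $m_0$ is an open condition on $m_0$-jets.
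\end{proof}

Next we treat maps which do have a common domain.

\begin{lemma}\label{normalfamily}
Let $h_\nu\to h$ on a ball $V\subset\R^n$, and $h'_\nu\to h'$ on a ball $V'\subset\R^n$, be geometries with frames converging in $C^\infty$. Let $\psi_\nu:V\to V'$ be smooth maps with values in one compact set, such that
$$
d\psi_\nu\,h_\nu\,d\psi_\nu^T=h'_\nu\circ\psi_\nu .
$$
If $y_\nu\to y\in V$, then the $d\psi_\nu(y_\nu)$ lie in a compact subset of $\GL(n)$.
\end{lemma}

\begin{proof}
For a function $f$ on $V'$, the field $h_\nu(d(f\circ\psi_\nu))$ is $\psi_\nu$-related to $h'_\nu(df)$. The latter fields are bracket generating, so $\psi_\nu$ is a local diffeomorphism, and thus a local isometry. It preserves the lengths of horizontal curves, so $|\psi_\nu(a)-\psi_\nu(b)|\le\text{const}\cdot d_\nu(a,b)$. By Lemma~\ref{stable}(a) the $\psi_\nu$ are equicontinuous.

We may pass freely to subsequences. So let $\psi_\nu\to\psi$ locally uniformly, and put $y'_\nu=\psi_\nu(y_\nu)\to y'$ and $J_\nu=d\psi_\nu(y_\nu)^T$. Choose a radius small enough for Lemma~\ref{stable}(b) to apply at both $y$ and $y'$, and write $\exp_\nu,\exp'_\nu$ for the exponential maps at $y_\nu,y_\nu'$. Local isometries preserve normal extremals, so
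$$
\psi_\nu\circ\exp_\nu\circ J_\nu=\exp'_\nu
$$
on covectors whose length is less than this radius.

Take a small ball $O$ with closure in $\Sigma_{y'}$, and let $\sigma$ be the local inverse $q$ of $\exp'_{y'}$ on $O$. For large $\nu$ the maps $\exp'_\nu$ are injective on a fixed neighbourhood of $\sigma(O)$, and they have local inverses $\sigma_\nu\to\sigma$ on $O$. By Lemma~\ref{stable}(b), for each $z'\in O$ and all large $\nu$, the covector $\sigma_\nu(z')$ defines a minimizer. Put
$$
\theta_\nu=\exp_\nu\circ J_\nu\circ\sigma_\nu:O\to V .
$$
Then $\psi_\nu\circ\theta_\nu=\id$. So the $\theta_\nu$ are local isometries, with values in a compact set, and as above we may assume that $\theta_\nu\to\theta$. We have $\psi\circ\theta=\id$. Hence $\theta$ is injective, and it is open by invariance of domain. Weak limits of controls show that $d(y,\theta(z'))\le d'(y',z')$. Therefore $O_1=\theta^{-1}(\Sigma_y)$ is open and nonempty.

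Let $z'\in O_1$. For large $\nu$ the extremal with initial covector $J_\nu\sigma_\nu(z')$ is minimizing, since $\psi_\nu$ would map a shorter curve to a shorter curve. By Lemma~\ref{stable}(b), $J_\nu\sigma_\nu(z')$ converges. The open set $\sigma(O_1)$ contains a basis, so $J_\nu$ converges to some $J$. Finally $\theta=\exp_y\circ J\circ\sigma$ is injective, which forces $J$ to be invertible.
\end{proof}

We can now handle the models. The idea of building an isometry from two exponential maps is the classical one of Cartan.

\begin{lemma}\label{modelbound}
There are $l\ge2m_0+1$ and a compact set $\mathcal K\subset\GL(n)$ with the following property. If $\lambda,\lambda'\in\Lambda_0$, and \eqref{relation} holds for the $l$-jets of $S=S^\lambda$ and $S'=S^{\lambda'}$ with some $A\in\GL(n)$ and some $C$, then $A\in\mathcal K$.
\end{lemma}

\begin{proof}
Each Taylor coefficient of \eqref{relation} is a polynomial equation in $\lambda,\lambda'\in\Lambda$ and in $A,A^{-1},C$. By Hilbert's basis theorem, those of degree at most some $l\ge2m_0+1$ imply all the others. With this $l$, the hypothesis gives \eqref{relation} as an identity of analytic germs, that is $A^*S'=S^C$.

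Take a sequence of solutions with $\lambda_\nu\to\lambda$ and $\lambda_\nu'\to\lambda'$, and write $h_\nu,h'_\nu$ for the corresponding geometries. The relation is symmetric in the two models, with $A$ replaced by $A^{-1}$. So it suffices to bound $A_\nu^{-T}$.

At $p=0$ the relation says that $A_\nu^{-T}$ preserves the Hamiltonians on $T_0^*\R^n$. Hence the maps
$$
F_\nu=\exp_0^{h_\nu},\qquad F'_\nu=\exp_0^{h'_\nu}\circ A_\nu^{-T}
$$
are both analytic on the convex set $\Omega_\nu=\{h_{\nu,0}(p,p)<\rho^2\}$, with values in a fixed compact subset of $U$. By \eqref{hhat},
$$
dF'_\nu\,(dF_\nu)^{-1}\,h_\nu(F_\nu)\,(dF_\nu)^{-T}(dF'_\nu)^T=h'_\nu(F'_\nu)
$$
on a nonempty open set near $0$. After clearing denominators this is an analytic identity, so it holds at all regular points of $F_\nu$ in $\Omega_\nu$.

Choose a regular point $p_0$ of $F=\exp_0^{h^\lambda}$ with $h^\lambda_0(p_0,p_0)<\rho^2$. For large $\nu$, the $F_\nu$ have local inverses on a fixed ball about $F(p_0)$. Lemma~\ref{normalfamily} applies there to $\psi_\nu=F'_\nu\circ F_\nu^{-1}$.

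Fix $p$ near $p_0$. Let $\xi_\nu,\xi'_\nu$ be the final covectors of the extremals which start with $p$ and $A_\nu^{-T}p$. By Lemma~\ref{normalcoord},
$$
dF_\nu^T\xi_\nu=h_{\nu,0}\,p=(dF'_\nu)^T\xi'_\nu ,
$$
and so $d\psi_\nu^T\xi'_\nu=\xi_\nu$. The $\xi_\nu$ converge, hence the $\xi'_\nu$ are bounded by Lemma~\ref{normalfamily}. The covector along an extremal of speed less than $\rho$ solves a linear equation with uniformly bounded coefficients, so $A_\nu^{-T}p$ is bounded too. This holds for an open set of $p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proper}]
Put $m=r(l+1)$, with $l$ from Lemma~\ref{modelbound}. Suppose that $A_\nu=d\phi_\nu(0)$ leaves every compact subset of $\GL(n)$. We may assume that $h_\nu,h_\nu'$ have orthonormal frames $X^\nu,X'^\nu$ with convergent $m$-jets. Let $\kappa_\nu(\delta)$ be the least $\kappa\ge1$ such that
$$
\kappa^{-1}\gamma(X'^\nu,\delta)\le A_\nu\,\gamma(X^\nu,\delta)A_\nu^T\le\kappa\,\gamma(X'^\nu,\delta).
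$$
This is continuous in $\delta$. Moreover $\kappa_\nu(1)\to\infty$, and $\kappa_\nu(1)\le\delta^{-2r}\kappa_\nu(\delta)$.

For fixed $\nu$ we claim that $\kappa_\nu(\delta)\to1$ as $\delta\to0$. Indeed, $X=\phi_{\nu*}X^\nu$ and $X'=X'^\nu$ are orthonormal frames of the same geometry. A constant rotation of a frame does not change $\gamma$, so we may assume that they agree at $0$. By the Leibniz rule, $X_I(0)-X'_I(0)$ is then a combination of the $X'_J(0)$ with $|J|<|I|$. So for every covector $p$, the vectors $(\delta^{|I|}\langle p,X_I(0)\rangle)_I$ and $(\delta^{|I|}\langle p,X'_I(0)\rangle)_I$ are related by one matrix of the form $1+O(\delta)$. The claim follows.

Fix $R>1$. For large $\nu$ there is now $\delta_\nu$ with $\kappa_\nu(\delta_\nu)=R$, and necessarily $\delta_\nu\to0$. Apply Lemma~\ref{rescale} to both sequences of frames, obtaining $\lambda,\lambda'\in\Lambda_0$. In the new coordinates $\phi_\nu$ is an isometry from $\delta_\nu^2h_\nu$ to $\delta_\nu^2h_\nu'$, and its differential $\tilde A_\nu$ at $0$ satisfies
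$$
R/c_0\le\max\bigl(\|\tilde A_\nu\|,\|\tilde A_\nu^{-1}\|\bigr)^2\le c_0R .
$$
So we may assume that $\tilde A_\nu\to\tilde A\in\GL(n)$, with the same bounds. For each $\nu$ we have \eqref{relation} with some $C_\nu$, and the $C_\nu$ are bounded by Lemmas~\ref{Cbound} and~\ref{order}. In the limit, \eqref{relation} holds for $\tilde A$ and the $l$-jets of $S^\lambda,S^{\lambda'}$. Thus $\tilde A\in\mathcal K$. Since $\mathcal K$ does not depend on $R$, this is a contradiction for large $R$.
\end{proof}

\section{Canonical complements for geometries of bounded step}

\begin{thm}\label{main}
For all $n$ and $r$ there is a natural rule which assigns a smooth extension $g$ to every sub-Riemannian geometry $h$ of dimension $n$ and step at most $r$. There is $N=N(n,r)$ such that, in any coordinates, $g(x)$ is a universal smooth function of the $N$-jet of $h$ at $x$. In particular these geometries have a canonical smooth complement $\cD^\perp$ and a canonical smooth volume density.
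\end{thm}

The proof averages twice, first over connections and then over inner products. Both times we use the following device. Put $\chi(t)=te^{-1/t}$ for $t>0$, and $\chi(t)=0$ otherwise.

\begin{lemma}\label{average}
Let $Y\to Z$ be a fibre bundle with a smooth positive density along its nonempty fibres. Let $\Phi:Y\to[0,\infty)$ be smooth, and suppose that each set $\{\Phi\le c\}$ is proper over $Z$. Then there is a unique function $s$ on $Z$ for which $w_\Phi=\chi(s-\Phi)$ has integral one on each fibre. The weight $w_\Phi$ is smooth, and its support is proper over $Z$.
\end{lemma}

\begin{proof}
By properness, $v(z,s)=\int_{Y_z}\chi(s-\Phi)$ is finite and smooth. It vanishes at $s=0$ and tends to infinity with $s$. Also $\partial_sv>0$ wherever $v>0$. Now apply the implicit function theorem to $v=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to treat each rank $k$ separately. We fix $m_0,l,m$ as in Section~\ref{s3}, for definiteness taking the least admissible $m_0$ and then the least admissible $l$.

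First we attach a connection at $x$ to each inner product $b$ on $T_xM$. On the affine space of torsion-free connections at $x$, with the Lebesgue measure given by $b$, consider
$$
\Phi(\Gamma)=\|j^lS^\Gamma\|_b^2+\|j^{m_0}\det(bS^\Gamma)\|_b^{-2}.
$$
The jets are taken at $p=0$, and $\|\cdot\|_b^2$ is the sum of the squared tensor norms of the Taylor coefficients. By Lemma~\ref{order}, $\Phi$ is a finite smooth function of $(j^lh,b,\Gamma)$.

Suppose that $(j^lh_\nu,b_\nu)$ converges, with the limit jet in $\cJ^l$, and that $\Phi(\Gamma_\nu)$ is bounded. Along a subsequence $j^lS_\nu^{\Gamma_\nu}$ converges, and the determinant of the limit has order at most $m_0$. The same is true of $j^lS_\nu$, by Lemma~\ref{order}. So \eqref{change} and Lemma~\ref{Cbound} show that $\Gamma_\nu$ is bounded. Lemma~\ref{average} therefore applies, and the barycentre
$$
\Gamma_b=\int\Gamma\,w_\Phi(\Gamma)\,d\Gamma
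$$
is a smooth function of $(j^lh,b)$. Its definition does not involve coordinates.

Next we attach a chart to $b$. Consider curves $c(t)$ carrying inner products $b(t)$, such that at each time $t$ both $\dot c$ and $b$ have zero covariant derivative with respect to $\Gamma_{b(t)}$. This is a smooth system of ordinary differential equations, invariant under linear changes of $t$. For the solution with initial data $(x,v,b)$ put $\Exp_b(v)=c(1)$. This defines a germ of a diffeomorphism $T_xM\to M$ whose differential at $0$ is the identity. Differentiating the system shows that its $(m+1)$-jet is a smooth function of $(j^Nh,b)$, where $N=l+m$.

We measure the size of $h$ in this chart. For a germ $h$ on Euclidean $\R^n$, let $W_1,\dots,W_n$ be the columns of the positive semidefinite square root of $h$. They are smooth because the rank is constant, and they span $\cD$. Put
\begin{equation}\label{beta}
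\beta_r(h)=\det\sum_{|I|\le r}W_I(0)\otimes W_I(0).
\end{equation}
This is $O(n)$-invariant, and it is positive exactly when the step at $0$ is at most $r$. Let $\pi_k(h)$ be the product of the nonzero eigenvalues of $h(0)$. Then
$$
\Psi_0(h)=\|j^mh\|^2+\pi_k(h)^{-1}+\beta_r(h)^{-1}
$$
is a smooth, proper, $O(n)$-invariant function on $\cJ^m$. For a $b$-orthonormal frame $u:\R^n\to T_xM$ we define
$$
\Psi(b)=\Psi_0\bigl((\Exp_b\circ u)^*h\bigr).
$$
This does not depend on $u$, and it is smooth in $(j^Nh,b)$.

Suppose that $j^Nh_\nu$ converges in $\cJ^N$ and that $\Psi(b_\nu)$ is bounded. Then $\Exp_{b_\nu}\circ u_\nu$ is an isometry between germs whose $m$-jets lie in a compact subset of $\cJ^m$. Its differential at $0$ is $u_\nu$. By Theorem~\ref{proper}, the $u_\nu$ stay in a compact subset of $\GL(n)$, and so the $b_\nu$ stay in a compact set of inner products. Thus Lemma~\ref{average} applies again, now on the cone of inner products with its $\GL(n)$-invariant measure $db=(\det b)^{-(n+1)/2}\prod_{i\le j}db_{ij}$. The barycentre
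$$
\bar g=\int b\,w_\Psi(b)\,db
$$
is positive definite and natural, and it is a smooth function of $j^Nh$.

Finally let $\cD^\perp$ be the $\bar g$-orthogonal complement of $\cD$. We define $g$ as the orthogonal sum of the given metric on $\cD$ and the restriction of $\bar g$ to $\cD^\perp$.
\end{proof}

Recall from \cite[Section 3]{GS}, see also \cite{H1}, that an extension $g$ determines a unique connection $\nabla$ on $TM$ with the following properties. It preserves $g$, $\cD$ and $\cD^\perp$. The components $\cD\times\cD\to\cD$ and $\cD^\perp\times\cD^\perp\to\cD^\perp$ of its torsion $T$ vanish. The mixed components of $T$ are symmetric with respect to $g$. We write $L(X,Y)=[X,Y]\bmod\cD$ for the Levi form.

\begin{cor}\label{equations}
Geometries of dimension $n$ and step at most $r$ carry a canonical connection $\nabla$ on $TM$ with these properties. Write a covector as $g(u,\cdot)+\omega$, where $u\in\cD$ and $\omega$ annihilates $\cD$. Then the normal extremals are the solutions of the canonical system $\dot c=u$,
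\begin{align*}
g(\nabla_uu,X)&=\omega(L(u,X)), &&X\in\cD,\\
(\nabla_u\omega)(Z)&=-g(u,T(u,Z))-\omega(T(u,Z)), &&Z\in\cD^\perp .
\end{align*}
\end{cor}

\begin{proof}
Apply the cited result to the metric of Theorem~\ref{main}. The system is that of \cite{GS}. To fix the signs, recall that for any connection preserving $h$ Hamilton's equations read $\dot c=h(p)$ and $\nabla_{\dot c}p=-p(T(\dot c,\cdot))$, see \cite{GG}. Now evaluate on $\cD$ and on $\cD^\perp$, and use $T\equiv-L$ modulo $\cD$ on $\cD\times\cD$.
\end{proof}

On a single manifold, the metrics for different $r$ can be combined.

\begin{cor}\label{invariant}
Let $(M,h)$ be any connected sub-Riemannian manifold, possibly of unbounded step. Every distance preserving homeomorphism between open subsets of $M$ is smooth, and there is one extension of $h$ which is preserved by all of them. In particular, the isometry group of $(M,d)$ is a Lie group.
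\end{cor}

\begin{proof}
Smoothness follows from Agrachev's theorem by the classical device of distance coordinates, cf.\ \cite{MS}. Let $F$ be such a homeomorphism and $y'=F(y)$. The set $\Sigma_{y'}\cap F(\Sigma_y)$ is open and dense near $y'$. So it contains points $F(z_1),\dots,F(z_n)$ whose covectors $q(F(z_i))$ form a basis. Up to sign, these are the differentials at $y'$ of the functions $\frac12d^2(\cdot,F(z_i))$, which are therefore coordinates near $y'$. Their pullbacks $\frac12d^2(\cdot,z_i)$ are smooth near $y$. Hence $F$ is smooth, and so is its inverse. Since $F$ preserves lengths of curves, it preserves $h$.

Call an object invariant if all such $F$ preserve it. Let $M_r$ be the invariant open set on which the step is at most $r$, and let $g_r$ be the metric of Theorem~\ref{main} on $M_r$. For $s\ge r$, evaluating \eqref{beta} in $g_s$-normal coordinates gives an invariant smooth function $\beta_{r,s}$ on $M_s$, which is positive exactly on $M_r$.

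Given a compact $K\subset M_r$, choose compact sets $K\subset K_r\subset K_{r+1}\subset\cdots\subset M_r$ whose interiors cover $M_r$. Choose smooth $\chi_s:\R\to[0,1]$ which vanish near $0$ and equal $1$ on $\beta_{r,s}(K_s)$. The product $f=\prod_{s\ge r}\chi_s(\beta_{r,s})$ is locally finite on $M_r$, and it equals $1$ on $K$. A point outside $M_r$ lies in some $M_s$, and the $s$-th factor vanishes near it. So $f$, extended by zero, is smooth and invariant on $M$, with support in $M_r$.

Take such functions $f_i$, supported in $M_{r_i}$, for an exhaustion of $M$ by compact sets. Then $g=\sum_if_i\prod_{j<i}(1-f_j)\,g_{r_i}$ is a locally finite convex combination of extensions, and it is invariant. The isometry group of $(M,d)$ is closed in that of $(M,g)$, which is a Lie group by \cite{MS}.
\end{proof}

\section{Examples}

We first see that the known complements cannot simply be continued to the singular points.

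\begin{example}[Martinet]
Let $X=\partial_x$ and $Y=\partial_y+\frac12x^2\partial_z$ be orthonormal on $\R^3$. For $x\ne0$ the geometry is contact. The complement of \cite{GS} is then the Reeb line of the normalized form $x^{-1}(dz-\frac12x^2dy)$, and it is spanned by $Y-x^2\partial_z$. As $x\to0$ this line falls into $\cD$. Popp's volume is a constant multiple of $|x|^{-1}dx\,dy\,dz$. In contrast, Theorem~\ref{main} with $r=3$ gives a complement and a volume which are smooth across $x=0$.
\end{example}

The next family of examples shows that the rule in Theorem~\ref{main} has to depend on $r$.

\begin{thm}\label{nogo}
No natural rule assigns a continuous complement to every three-dimensional geometry of rank two and bounded step. The same holds for continuous positive volume densities, and hence for continuous Riemannian metrics. Moreover, in Theorem~\ref{main} necessarily $N(3,r)\ge r-1$ for $r\ge3$.
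\end{thm}

\begin{proof}
Suppose that we have such a rule. We consider germs with orthonormal frame $\partial_x,Y$, where the coefficients of $Y$ depend only on $x$. Write $\tau(Y)$ for the value of the rule at $0$.

We claim that $\tau(Y_\nu)\to\tau(Y)$ whenever all Taylor coefficients of $Y_\nu$ at $0$ converge to those of $Y$. The argument is of the kind used for the nonlinear Peetre theorem \cite{Sl}, and it suffices to find a convergent subsequence within any subsequence. Take small disjoint closed balls about the points $a_j=(0,0,1/j)$. For $\nu_j$ large there is a field $W_j$, supported in the $j$-th ball, which equals $Y_{\nu_j}-Y$ near $a_j$ and has $C^j$-norm at most $2^{-j}$. To get it, cut off the Taylor polynomial of degree $j$ with a fixed bump function, and the remainder with a bump function of very small support.

The field $Y+\sum W_j$ is smooth and has the same Taylor series at $0$ as $Y$. Together with $\partial_x$, it therefore defines a geometry of bounded step near $0$. By naturality under translations, the rule takes the value $\tau(Y_{\nu_j})$ at $a_j$, and the value $\tau(Y)$ on the $z$-axis between the balls. Continuity at $0$ proves the claim.

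For $s\ge2$ and $\sigma\in\R$, consider
$$
Y_{\epsilon,s}=\partial_y+x(\sigma\partial_y+\epsilon\partial_z)+x^s\partial_z .
$$
For $\epsilon=0$ the step at $0$ is $s+1$. By the claim, $\tau(Y_{\epsilon,s})$ converges as $\epsilon\to0$. For $\epsilon>0$, pull back by the linear map which fixes $\partial_x,\partial_y$ and sends $\partial_z$ to $\sigma\partial_y+\epsilon\partial_z$. This gives
$$
\tilde Y_{\epsilon,s}=\partial_y+x\partial_z+\epsilon^{-1}x^s(\partial_z-\sigma\partial_y).
$$
If the rule gives complements, then $\tau(Y_{\epsilon,s})$ is spanned by $\partial_z+a_\epsilon\partial_x+b_\epsilon\partial_y$ with $a_\epsilon,b_\epsilon$ bounded. So $\tau(\tilde Y_{\epsilon,s})$ is spanned by $\partial_z-\sigma\partial_y+\epsilon(a_\epsilon\partial_x+b_\epsilon\partial_y)$, and it tends to $\R(\partial_z-\sigma\partial_y)$ as $\epsilon\to0$. If the rule gives densities, then $\tau(\tilde Y_{\epsilon,s})=\epsilon\,\tau(Y_{\epsilon,s})\to0$.

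Choose $\epsilon_s$ so that $\tau(\tilde Y_{\epsilon_s,s})$ is within $1/s$ of this limit. As $s\to\infty$, the Taylor coefficients of $\tilde Y_{\epsilon_s,s}$ converge to those of the Heisenberg field $Y=\partial_y+x\partial_z$. By the claim, $\tau(Y)=\R(\partial_z-\sigma\partial_y)$ for every $\sigma$ in the first case, and $\tau(Y)=0$ in the second. Both are impossible.

For the last statement take $s=r-1$. If $N<s$, then $\tilde Y_{\epsilon,s}$ and $Y$ have the same $N$-jet at $0$, so they receive the same complement. Letting $\epsilon\to0$ gives the same contradiction.
\end{proof}

\section{The equiregular case}

Suppose now that the spans $\cD^j$ of the brackets of length at most $j$ have constant rank. Then the torsion minimization of \cite{GS,H2} can be made to work without their nondegeneracy conditions. The additional step is to vary a partial connection together with the splitting.

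\begin{thm}\label{equiregular}
Every equiregular geometry has a canonical grading $TM=\cD\oplus V_2\oplus\dots\oplus V_r$ with $\cD^j=\cD^{j-1}\oplus V_j$, and a canonical extension making it orthogonal. Both are obtained by linear algebra from a finite jet of $h$. The grading is unchanged by constant rescalings of $h$.
\end{thm}

\begin{proof}
Let $\mathfrak g=\bigoplus\mathfrak g_j$, where $\mathfrak g_j=\cD^j/\cD^{j-1}$, and write $L$ for its algebraic bracket. We give $\mathfrak g_j$ the quotient metric under the iterated bracket $\bar\pi_j:\cD^{\otimes j}\to\mathfrak g_j$.

Choose a splitting $s:\mathfrak g\to TM$ of the flag. Choose also a partial connection $\nabla$ on $\mathfrak g$, along $\cD$, which preserves the grading and the metric. Put $\nabla_a=0$ for $a\in\mathfrak g_i$, $i>1$. For $a\in\mathfrak g_i$ and $b\in\mathfrak g_j$, the expression
$$
\tau(a,b)=\nabla_ab-\nabla_ba-\bigl(s^{-1}[sa,sb]\bigr)_{i+j-1}
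$$
is tensorial.

Replace $\nabla$ by $\nabla+A$, and $s$ by $s\circ(1+f+f')$, where $f$ lowers degrees by one and $f'$ by at least two. Then $\nabla L$ changes by $A\cdot L$, and $\tau(a,b)$ changes by
$$
A_ab-A_ba+fL(a,b)-L(fa,b)-L(a,fb).
$$
Suppose that both changes vanish at $x$. Then each $A_a$ belongs to the algebra $\mathfrak g_0$ of graded derivations of $\mathfrak g_x$ which are skew on $\cD_x$. Moreover $a\mapsto fa-A_a$ lies in the first Tanaka prolongation of $(\mathfrak g_x,\mathfrak g_0)$. This prolongation is zero for every stratified algebra with a positive definite metric on its first layer \cite[Proposition 1]{Mo}. So $(f,A)=0$ at $x$.

It follows that $|\tau|^2+|\nabla L|^2$ is a strictly convex quadratic function of $(f,A)$ at each point. Its minimum gives a canonical smooth partial connection. Both tensors are homogeneous of the same degree, so this connection is unchanged by constant rescalings of $h$.

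Let $\tilde X_1,\dots,\tilde X_k$ be the standard horizontal fields of this partial connection on the orthonormal frame bundle of $\cD$. At a frame $(u_1,\dots,u_k)$, send $u_{i_1}\otimes\dots\otimes u_{i_j}$ to the projection of $\tilde X_I$ to $M$. By $O(k)$-equivariance this defines a bundle map $\pi_j:\cD^{\otimes j}\to\cD^j$ which lifts $\bar\pi_j$. We take $V_j=\pi_j\bigl((\ker\bar\pi_j)^\perp\bigr)$, with the metric of $\mathfrak g_j$.
\end{proof}

\begin{remark}
In step two this removes the injectivity hypothesis of \cite[Section 5]{GS}. In particular it covers degenerate Levi forms and free distributions of rank three.
\end{remark}

\end{document}
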